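# The logarithmic correction to Dirac's exchange formula for the Bohr atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the second term in the exchange energy of $N$ electrons filling the lowest shells of the hydrogen atom. For closed shells this term is $\frac{7}{27\pi^2}\log N$, whereas the local density approximation produces $-\frac{2}{27\pi^2}\log N$. Both values were predicted from numerical fits by Argaman, Redd, Cancio and Burke. When the last shell is partly filled, the first coefficient changes and the error of the approximation can change sign. The proof needs second-order off-diagonal estimates of the spectral function. We obtain them from a one-dimensional formula, which comes from comparing Mehler's formula in two different dimensions.

## 1. Introduction

### 1.1. Description of the results

In 1930 Dirac [4] proposed to approximate the exchange energy of a system of electrons by an integral of the power $4/3$ of its density. This local density approximation (LDA) underlies the exchange functionals of density functional theory. For large atoms it is correct to leading order, by the work of Fefferman and Seco [5], Bach [2], and Graf and Solovej [6].

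Its error, which gradient-corrected functionals try to reproduce, is much less understood. The next term is known for free electrons in a box [3], and it has been extracted from an exact formula for the harmonic trap [14]. We know of no rigorous result of this kind in the presence of a nucleus.

Argaman, Redd, Cancio and Burke [1] found numerically that for atoms the error has order $Z\log Z$ (see also [12, 16]). Their quantitative predictions rest on the *Bohr atom*, whose orbitals are those of hydrogen. From fits to computed closed-shell energies they identified the two logarithmic coefficients in Theorem A below. To our knowledge these values have not been proved.

Let $\Pi_n$ be the projection onto the eigenspace of $-\frac12\Delta-|x|^{-1}$ on $\mathbb R^3$ with eigenvalue $-1/(2n^2)$. It has rank $n^2$. For a one-particle density matrix $\gamma$, common to the two spins, we set
$$
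N=2\operatorname{tr}\gamma,\qquad \mathcal E[\gamma]=\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,\qquad \mathcal E^{\rm LDA}[\gamma]=\frac1{4\pi^3}\int\big(6\pi^2\gamma(x,x)\big)^{4/3}dx. \tag{1.1}
$$
For nuclear charge $Z$, the exchange energy is $-Z\mathcal E$ and Dirac's approximation is $-Z\mathcal E^{\rm LDA}$. We write $c_0=4\pi^{-2}(2/3)^{1/3}$.

**Theorem A.** *Let $\gamma_K=\Pi_1+\dots+\Pi_K$. As $K\to\infty$,*

*(i)* $\displaystyle \mathcal E[\gamma_K]=c_0N^{2/3}+\frac{7}{27\pi^2}\log N+O(1)$;

*(ii)* $\displaystyle \mathcal E^{\rm LDA}[\gamma_K]=c_0N^{2/3}-\frac{2}{27\pi^2}\log N+O(1)$.

*In particular, for $Z=N$ the exchange energy minus its local approximation is $-\frac1{3\pi^2}N\log N+O(N)$.*

The coefficient $1/(3\pi^2)$ is special to closed shells.

**Theorem B.** *Let $\gamma=\gamma_{K-1}+\theta\Pi_K$. Uniformly in $\theta\in[0,1]$, formula (ii) remains true for $\gamma$, and*
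$$
\mathcal E[\gamma]-\mathcal E^{\rm LDA}[\gamma]=\frac{(1-4\theta)(3-4\theta)}{9\pi^2}\log N+O(1).
$$

**Remark 1.1.** The proof writes $\frac7{27}$ as $\frac1{12}-\frac1{12}+\frac19+\frac4{27}$. The first two terms come from the nucleus and from the edge of the atom. The last two come from the bulk, and $\frac4{27}$ is due to the discreteness of the spectrum.

**Remark 1.2.** In [1] the Bohr coefficient is carried over to real neutral atoms by assuming that it is a universal multiple of the one given by the gradient expansion. We prove nothing about those atoms. Theorem B does call for caution, since a gradient term evaluated on the Thomas–Fermi density cannot see $\theta$.

### 1.2. Sketch of the proof of Theorem A

The logarithm is smaller than the main term by almost two powers of the semiclassical parameter, and it receives contributions from all distances $|x-y|$. We therefore need the kernel of $\gamma_K$ far from the diagonal.

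Our starting point is an idea of Imekraz and Latocca [9, Section 4.1]. They observe that Mehler's formula depends on a pair of points only through two scalars. By comparing this formula in dimensions $d$ and $1$, they express the spectral function of the harmonic oscillator through functions of one variable, whose asymptotics are accessible. We make the same comparison in dimensions $4$ and $2$, after lifting the hydrogen atom to an oscillator by the Kustaanheimo–Stiefel map [13].

The resulting identity is classical. It goes back to Hostler and Pratt [8] and appears in the study of the density by Heilmann and Lieb [7]; see [10] for its semiclassical meaning. Our contribution is the asymptotic analysis built on it.

Put $h=1/(2K+1)$ and multiply lengths by $2h^2$. Then $\gamma_K$ becomes the spectral projection $\gamma$ of $-h^2\Delta-|x|^{-1}$ on $(-\infty,-1)$. We write $\mu(|x|)=\gamma(x,x)$ and
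$$
m=\frac{|x|+|y|}2,\qquad \rho=|x-y|,\qquad r=m+\frac\rho2,\qquad s=m-\frac\rho2. \tag{1.2}
$$
Let $\varphi_n$ be the real normalized Dirichlet eigenfunctions of $L=-h^2\partial_t^2-1/t$ on $(0,\infty)$. In Section 4.1 we show that
$$
\gamma(x,y)=\frac{W}{4\pi h\rho},\qquad W=h\sum_{n\le K}\big(\varphi_n(r)\varphi_n'(s)-\varphi_n'(r)\varphi_n(s)\big), \tag{1.3}
$$
$$
\tfrac12\mathcal E[\gamma_K]=\int_0^\infty e(m)\,dm,\qquad e(m)=\int_0^{2m}\omega W^2\,\frac{d\rho}\rho,\qquad \omega=m^2-\frac{\rho^2}{12}. \tag{1.4}
$$

For $0<t<1$, the classical momentum, action and time are
$$
p(t)=\sqrt{1/t-1},\qquad S(t)=\int_0^tp,\qquad T(t)=\int_0^t\frac1{2p}.
$$
Note that $T(1)=\pi/4$. We put
$$
S_\pm=S(r)\pm S(s),\qquad T_\pm=T(r)\pm T(s),\qquad a_\pm=\frac{p(s)\mp p(r)}{2\sqrt{p(r)p(s)}}.
$$
Written without an argument, $p$ means $p(m)$. The local scales are
$$
\ell=\min(m,1-m),\qquad \lambda=\frac{p\ell}h,\qquad u=\frac{p\rho}h,\qquad v=\frac\rho{2\ell}=\frac u{2\lambda}.
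$$
We often use $m^2p^2\simeq\ell$ and $\ell\lesssim p$. The *bulk* is $\mathcal B=[C_0h^2,\,1-C_0h^{2/3}]$, where the constant $C_0$ is so large that $\lambda$ is large on $\mathcal B$. Finally, with $j=\sin u-u\cos u$, we define
$$
\begin{gathered}
W_0=\frac{2p^2}{\pi h}\frac{j}{u^2},\qquad W_2=-\frac{hu\,\sin(2S(m)/h)}{2\pi m^2p^3\sin4T(m)},\\
W_1=\frac h\pi\Big(\frac{u^2\sin u}{12m^3p^2}-\frac{u(\cos u+u\sin u)}{48m^4p^4}-\frac{u\cos u}{3p^2}\Big).
\end{gathered} \tag{1.5}
$$
The term $W_0$ is that of the homogeneous gas. The first two terms of $W_1$ are gradient corrections of Kirzhnits type [11].

**Proposition 1.3.** *There are $c,C>0$ such that the following holds for every small $\delta>0$, uniformly in $m\in\mathcal B$. If $u\le2\lambda^{1/3}$, then*
$$
W=W_0+W_1+W_2+O\Big(h\min(1,u)+\frac{hu(1+u)^2}{\ell^2\lambda}\Big). \tag{1.6}
$$
*If $u\ge1$ and $v\le1-\lambda^{-\delta}$, then*
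$$
W=-\frac{2a_-}{\pi\sin2T_-}\Big(\cos\frac{S_-}h-\frac1u\sin\frac{S_-}h\Big)-\frac{2a_+}{\pi\sin2T_+}\sin\frac{S_+}h+O\Big(\frac{h}{\ell^2(1-v)^C}\Big). \tag{1.7}
$$
*If $v\ge1/2$, then*
$$
W^2\lesssim\frac{p^2}{\ell^2}\sqrt{\frac{r(1-s)}{s\,|1-r|}}\;e^{-c(r-1)_+h^{-2/3}}. \tag{1.8}
$$
*Moreover,*
$$
\int_{m\notin\mathcal B}e(m)\,dm+h^2\int_{|x|\notin\mathcal B}\mu^{4/3}\,dx=O(1). \tag{1.9}
$$

Section 2 compares Theorem A with the first two shells. Section 3 deduces Theorem A from Proposition 1.3, which is proved in Section 4. Appendix A contains the proof of Theorem B, and Appendices B and C those of two lemmas on the radial equation. Implicit constants never depend on $h$ or on the points considered.

## 2. Numerical values for the first shells

This section is not used in the proofs. Since $12N=(2K+1)^3-(2K+1)$, part (i) of Theorem A says that
$$
\mathcal E[\gamma_K]-\frac{2(2K+1)^2}{3\pi^2}-\frac7{9\pi^2}\log(2K+1) \tag{2.1}
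$$
is bounded. The standard hydrogenic Slater integrals give the following values.

| $K$ | $\mathcal E[\gamma_K]$ | value of (2.1) |
|---|---|---|
| 1 | $\frac58$ | $-0.0695$ |
| 2 | $\frac58+\frac{320}{2187}+\frac{125}{128}$ | $-0.0676$ |

## 3. Proof of Theorem A

We call a function of $m$ *negligible* if its integral over $\mathcal B$ is $O(1)$, and we write $\equiv$ for equality up to such a function. Bounded functions are negligible, and so are functions of size $O(\ell^{-1}\lambda^{-\varepsilon})$ with $\varepsilon>0$. Since $\sin4T(m)\simeq\ell/p$, one integration by parts also gives
$$
\frac{\sin(2S(m)/h)}{p\sin4T(m)}\equiv0. \tag{3.1}
$$

### 3.1. The exchange energy

Let $\chi$ denote a smooth function of $u\lambda^{-1/3}$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
$$
\Lambda=\int_1^\infty\chi\frac{du}u,\qquad M_0=\frac{2m^2p^2}{\pi^2\rho^2},\qquad b=\frac{1+4m^2}{6\pi^2}.
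$$

**Step 1: short distances.** On the support of $\chi$ we have
$$
|W_0|\lesssim\frac{p^2u}{h(1+u)^2},\qquad |W-W_0|\lesssim\frac{hu(1+u)}{\ell^2}.
$$
Hence (1.6) gives
$$
\int\chi\,\omega W^2\frac{d\rho}\rho=\int\chi\,\big(\omega W_0^2+2m^2W_0W_1+2m^2W_0W_2\big)\frac{du}u+O\big(1+\ell^{-1}\lambda^{-1/3}\big).
$$
As $j/u^2=-(\sin u/u)'$, we have $\int\chi ju^{-2}du=1+O(\lambda^{-1/3})$. The term containing $W_2$ is therefore negligible by (3.1).

Next, $\int_0^\infty j^2u^{-5}du=\frac14$, and $j^2$ is the sum of $(1+u^2)/2$ and of terms oscillating like $e^{\pm2iu}$. Repeated integration by parts on the support of $1-\chi$ yields
$$
\int\chi\,m^2W_0^2\frac{du}u\equiv\frac{(1-m)^2}{\pi^2h^2}-\int_0^\infty(1-\chi)M_0(1+u^{-2})\frac{d\rho}\rho .
$$
What remains is
$$
\frac1{\pi^2}\int\chi\Big(-\frac{p^2j^2}{3u^3}+\frac{j\sin u}{3mu}-\frac{j(\cos u+u\sin u)}{12m^2p^2u^2}-\frac{4m^2j\cos u}{3u^2}\Big)du .
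$$
Set $I=\int\chi\,j\sin u\,\frac{du}u=\frac12\Lambda+O(1)$. We use the identities
$$
j'=u\sin u,\qquad \frac{j(\cos u+u\sin u)}{u^2}=-\Big(\frac{\sin2u}{2u}\Big)'-\frac{\sin2u}2 .
$$
They show that, up to $O(\lambda^{-1/3})$,
$$
\int\chi\frac{j^2}{u^3}du=I-\frac14,\qquad \int\chi\frac{j(\cos u+u\sin u)}{u^2}du=\frac34 .
$$
Also $\int\chi\,j\cos u\,u^{-2}du=-\frac12\Lambda+O(1)$. Since $1/m-p^2=1$ and $m^2p^2=m(1-m)$, we arrive at
$$
\int\chi\,\omega W^2\frac{d\rho}\rho\equiv\frac{(1-m)^2}{\pi^2h^2}-\int_0^\infty(1-\chi)M_0(1+u^{-2})\frac{d\rho}\rho+b\Lambda+\frac1{48\pi^2m}-\frac1{16\pi^2(1-m)}. \tag{3.2}
$$

**Step 2: long distances.** For $0<v<1$ define
$$
M=\frac{2\omega}{\pi^2}\Big(\frac{a_-^2}{\sin^22T_-}+\frac{a_+^2}{\sin^22T_+}\Big).
$$
For $v\le1/2$ we have $a_+=O(v)$, and Taylor's formula at $m$ gives
$$
\frac{a_-^2}{\sin^22T_-}=\frac{p^2}{\rho^2}+\frac1{12m^3}+\frac13+O\Big(\frac{v^2p^2}{\ell^2}\Big),\qquad\text{hence}\qquad M=M_0+b+O(v^2/\ell). \tag{3.3}
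$$
For $v\ge1/2$ we have $\sin2T_\pm\gtrsim\ell/p$, so that $M/\omega$ satisfies the bound (1.8).

That bound allows us to discard the range $v\ge1-\lambda^{-\delta}$, both for $\omega W^2$ and for $M$. If $\ell\le1/4$, this range contributes $O(\ell^{-1}\lambda^{-\delta/2})$. If $\ell\ge1/4$, it suffices that $(s|1-r|)^{-1/2}$ is locally integrable in $(r,s)$.

In the remaining range we square (1.7). For $\delta$ small, the remainder contributes $O(\ell^{-1}\lambda^{-1/3})$. The oscillating terms are of two kinds.

- The phases $2S_-/h$ and $(S_+\pm S_-)/h$ have $v$-derivative of size $\lambda$, up to powers of $1-v$. Each integration by parts gains $1/u\le\lambda^{-1/3}$, and the boundary terms are $O(\ell^{-1}\lambda^{-1+C'\delta})$.
- The phase $2S_+/h$ has derivative of size $\lambda v$ and comes with an amplitude $O(v^2/\ell)$. One integration by parts is enough.

All these terms are negligible, and therefore
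$$
\int(1-\chi)\,\omega W^2\frac{d\rho}\rho\equiv\int_0^1(1-\chi)\big(M+M_0u^{-2}\big)\frac{dv}v .
$$
Adding this to (3.2) and using (3.3), we obtain
$$
e(m)\equiv\frac{(1-m)^2}{\pi^2h^2}+b\log\lambda+\frac1{48\pi^2m}-\frac1{16\pi^2(1-m)}+F(m), \tag{3.4}
$$
where
$$
F(m)=\lim_{\varepsilon\to0}\Big(\int_\varepsilon^1M\frac{dv}v-\frac{m^2p^2}{4\pi^2\ell^2\varepsilon^2}-b\log\frac1\varepsilon\Big).
$$
The function $F$ does not depend on $h$ and is locally integrable on $(0,1)$.

**Step 3: behaviour of $F$ at the endpoints.** The functions $t^{1/2}p(t)$ and $t^{-3/2}T(t)$ are analytic at $0$. The functions $(1-t)^{-1/2}p(t)$ and $(1-t)^{-1/2}(\frac\pi4-T(t))$ are analytic at $1$. Put $\kappa=\sqrt{1-v^2}$. At either end, $v^2\kappa\,\ell M$ thus extends smoothly to $\ell=0$, as a function of $(\ell,v)$ for $v\le1/2$ and of $(\ell,\sqrt{1-v})$ for $v\ge1/2$. So, with an error $O(\ell)$, we may compute $\ell F$ from the limit of $\ell M$.

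As $m\to0$, the limit is obtained from $p(t)=t^{-1/2}$ and $T(t)=t^{3/2}/3$, by linearizing the sines. This gives
$$
a_\mp^2=\frac{1\pm\kappa}{2\kappa},\qquad (2T_\mp)^2=\frac{8m^3}9(1\mp\kappa)(2\pm\kappa)^2,\qquad \omega=\frac{m^2(2+\kappa^2)}3 .
$$
Since $dv/v=-\kappa\,d\kappa/(1-\kappa^2)$, the two terms of $M$ combine into a single integral:
$$
\int_\varepsilon^1\lim(\ell M)\frac{dv}v=\frac3{8\pi^2}\int_{-\sqrt{1-\varepsilon^2}}^{\sqrt{1-\varepsilon^2}}\Big(\frac1{3(1-\kappa)^2}+\frac2{3(2+\kappa)^2}\Big)d\kappa=\frac1{4\pi^2\varepsilon^2}+\frac1{24\pi^2}+o(1).
$$

As $m\to1$, we use instead $p(t)=\sqrt{1-t}$ and $\sin2T_\mp=2(p(s)\mp p(r))$. Then
$$
\int_\varepsilon^1\lim(\ell M)\frac{dv}v=\int_\varepsilon^1\frac{2-v^2}{4\pi^2\kappa v^3}dv=\frac{\sqrt{1-\varepsilon^2}}{4\pi^2\varepsilon^2}=\frac1{4\pi^2\varepsilon^2}-\frac1{8\pi^2}+o(1).
$$
Hence $F\equiv\frac1{24\pi^2m}-\frac1{8\pi^2(1-m)}$, and (3.4) becomes
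$$
e(m)\equiv\frac{(1-m)^2}{\pi^2h^2}+\frac{1+4m^2}{6\pi^2}\log\frac1h+\frac1{16\pi^2m}-\frac3{16\pi^2(1-m)} .
$$

**Step 4: conclusion.** Up to $O(1)$,
$$
\int_{\mathcal B}\frac{dm}m=2\log\frac1h,\qquad \int_{\mathcal B}\frac{dm}{1-m}=\frac23\log\frac1h. \tag{3.5}
$$
The last two terms of $e$ therefore cancel after integration. With (1.4) and (1.9) we get
$$
\tfrac12\mathcal E[\gamma_K]=\frac1{3\pi^2h^2}+\frac7{18\pi^2}\log\frac1h+O(1).
$$
Since $h^{-2}=(12N)^{2/3}+O(1)$, this is (i).

### 3.2. The local density approximation

Divide (1.6) by $4\pi h\rho$ and let $\rho\to0$. For $m\in\mathcal B$ we find
$$
\mu(m)=\frac{p^3}{6\pi^2h^3}\Big(1-\frac{h^2}{32m^4p^6}-\frac{3h^2\sin(2S(m)/h)}{4m^2p^5\sin4T(m)}+O\Big(\frac{h^2}{p^2}+\frac{h^2}{p^4}+\frac1{\lambda^3}\Big)\Big). \tag{3.6}
$$
The bracket is $1+O(\lambda^{-2})$. Expanding its power $4/3$ and using (3.1) gives
$$
\frac{h^2m^2}{\pi^2}(6\pi^2\mu)^{4/3}\equiv\frac{(1-m)^2}{\pi^2h^2}-\frac1{24\pi^2m(1-m)} .
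$$
The integral of the left side over $(0,\infty)$ is $\frac12\mathcal E^{\rm LDA}[\gamma_K]$. By (1.9) and (3.5) it equals
$$
\frac1{3\pi^2h^2}-\frac1{9\pi^2}\log\frac1h+O(1).
$$
This is (ii). $\square$

## 4. Proof of Proposition 1.3

### 4.1. Preliminaries

We begin with the reduction to one variable, which we prove by the method of [9].

**Proposition 4.1.** *The kernel of the $n$-th shell is*
$$
\Pi_n(x,y)=\frac{\varphi_n(r)\varphi_n'(s)-\varphi_n'(r)\varphi_n(s)}{4\pi(r-s)}. \tag{4.1}
$$

*Proof.* The identity is covariant under dilations, so we use the units of Section 1.1. Let $\mathsf h:\mathbb C^2\to\mathbb R^3$ be the Hopf map. It satisfies $|\mathsf h(X)|=|X|^2$ and $\Delta(f\circ\mathsf h)=4|X|^2(\Delta f)\circ\mathsf h$.

The map $f\mapsto f(\frac n2\mathsf h(\cdot))$ sends the range of $\Pi_n$ into the $U(1)$-invariant part of $\ker(-\Delta+|X|^2-4n)$. It is onto, since both spaces have dimension $n^2$. It is a multiple of an isometry, since $\int|f|^2/|x|=n^{-2}\|f\|_2^2$ by the virial theorem. Thus $\Pi_n(x,y)$ is proportional to the $U(1)$-average of the spectral function of the oscillator at eigenvalue $4n$.

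Let $x=\frac n2\mathsf h(X)$ and $y=\frac n2\mathsf h(Y)$, and put $\alpha=2r/n$, $\beta=2s/n$. Then $|X|^2+|Y|^2=\alpha+\beta$ and $|\langle X,Y\rangle_{\mathbb C}|^2=\alpha\beta$. The averaged Mehler kernel in dimension $4$ is therefore
$$
\frac1{(2\pi\sinh2t)^2}\exp\Big(-\frac{\alpha+\beta}{2\tanh2t}\Big)I_0\Big(\frac{\sqrt{\alpha\beta}}{\sinh2t}\Big).
$$
This is the product of $(2\pi\sinh2t)^{-1}=\pi^{-1}\sum_ke^{-t(4k+2)}$ with the radial Mehler kernel in dimension $2$. In terms of Laguerre polynomials, the latter is
$$
\pi^{-1}\sum_ke^{-t(4k+2)}e^{-(\alpha+\beta)/2}L_k(\alpha)L_k(\beta).
$$
We extract the coefficient of $e^{-4nt}$ and fix the constant from $\Pi_n(0,0)=1/(\pi n^3)$. The result is
$$
\Pi_n(x,y)=\frac{e^{-(\alpha+\beta)/2}}{\pi n^4}\sum_{k<n}L_k(\alpha)L_k(\beta).
$$
Finally, $\varphi_n(r)=n^{-1/2}e^{-\alpha/2}(L_{n-1}-L_n)(\alpha)$ and $\varphi_n'(r)=n^{-3/2}e^{-\alpha/2}(L_{n-1}+L_n)(\alpha)$. The Christoffel–Darboux formula now gives (4.1). $\square$

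Summing (4.1) gives (1.3). On functions of $|x|$, $|y|$ and $\rho$, the measure $dx\,dy$ is $8\pi^2|x||y|\rho\,d|x|\,d|y|\,d\rho$. Integrating out $|x|-|y|\in[-\rho,\rho]$ leaves $16\pi^2\rho^2\omega\,dm\,d\rho$, whence (1.4).

On the diagonal, (4.1) equals $(\varphi_n'^2-\varphi_n\varphi_n'')/4\pi$. Differentiating and using the radial equation, we recover the identity (see [7])
$$
\mu(t)=\frac1{4\pi h^2}\int_t^\infty\sum_{n\le K}\varphi_n(\xi)^2\,\frac{d\xi}{\xi^2}. \tag{4.2}
$$

We sum over $n$ by means of the resolvent. For $\tau\ge0$ put $z=-1+i\tau$. The kernel of $(L-z)^{-1}$ is $G=f_0(s)f_\infty(r)$ for $s\le r$, where $f_0$ vanishes at $0$ and $f_\infty$ decays at infinity. We have $\pi^{-1}\int_0^\infty\operatorname{Re}(L-z)^{-1}d\tau=\frac12\operatorname{sgn}(L+1)$. Hence, for $s<r$,
$$
W=-\frac1{\pi h}\operatorname{Re}\int_0^\infty D\,d\tau,\qquad D=-h^2(\partial_r-\partial_s)G. \tag{4.3}
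$$
For $r\ge h^2$ the integral converges absolutely by Lemma 4.2 below.

Let $p_z(t)=\sqrt{z+1/t}$, taken in the closed first quadrant, and define
$$
\zeta(t)=\frac1h\int_0^tp_z,\qquad A(s,r)=\operatorname{Im}\big(\zeta(r)-\zeta(s)\big),\qquad \nu=\frac1{2h\sqrt{-z}},\qquad Q=e^{2\pi i\nu}.
$$
At $\tau=0$ we have $\nu=K+\frac12$ and $Q=-1$. We measure solutions by
$$
[f]=q^{1/2}|f|+q^{-1/2}h|f'|,\qquad q=\min\big(|p_z|+h^{1/3},\ h^{-1}+|z|^{1/2}\big).
$$

**Lemma 4.2.** *For $\tau\ge0$, $0<s\le r$ and $r\ge h^2$,*
$$
[f_0](s)\,[f_\infty](r)\lesssim h^{-1}e^{-A(s,r)}.
$$
*Consequently $|D|\lesssim\big(\sqrt{q(s)/q(r)}+\sqrt{q(r)/q(s)}\big)e^{-A(s,r)}$.*

For $m\in\mathcal B$, set
$$
w=\frac{p_z(m)}p=\sqrt{1+i\tau/p^2},\qquad \tau_1=\lambda^{-1/2}p^2 .
$$
Note that $\operatorname{Im}w\simeq|w-1|$ and $d\tau=-2ip^2w\,dw$.

**Lemma 4.3.** *Let $J$ be the interval $|t-m|\le(1-\lambda^{-\delta})\ell$ if $\tau\le\tau_1$, and the interval $|t-m|\le\ell/2$ otherwise. On $J$ there are solutions $\psi_\pm=P^{-1/2}e^{\pm i\Theta}$ of $L\psi=z\psi$, with $h\Theta'=P$, such that*
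$$
\partial_t^k\big(P-p_z-h^2p_2\big)=O\big(p|w|\,\ell^{-k}(\lambda|w|)^{-4}\big)\quad(k\le2),\qquad p_2=\tfrac12p_z^{-1/2}\big(p_z^{-1/2}\big)''.
$$
*Moreover $f_0\propto\psi_--R_0\psi_+$ and $f_\infty\propto\psi_+-R_1\psi_-$, where:*

*(a) if $\tau\le\tau_1$, then $R_0=1$, $R_1=Q$ and $\Theta=\zeta-\frac\pi4+O(1/\lambda)$;*

*(b) if $\tau>\tau_1$, then $|R_0e^{2i\Theta}|+|R_1e^{-2i\Theta}|\lesssim e^{-c\lambda^{1/2}|w|}$ on $J$.*

*The constants may grow like a fixed power of $(1-|t-m|/\ell)^{-1}$.*

### 4.2. Proof of (1.6) and (1.7)

In this subsection, constants may grow like a fixed power of $(1-v)^{-1}$. For $\epsilon,\epsilon'\in\{+,-\}$ put
$$
D_{\epsilon\epsilon'}=\frac{\epsilon P(r)-\epsilon'P(s)+\frac{ih}2\big((\log P)'(r)-(\log P)'(s)\big)}{2\sqrt{P(r)P(s)}}\;e^{i\epsilon\Theta(r)+i\epsilon'\Theta(s)} .
$$
The Wronskian of $\psi_+$ and $\psi_-$ is $-2i/h$. Lemma 4.3 therefore gives
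$$
D=D_{+-}+\frac{R_0R_1}{1-R_0R_1}\big(D_{+-}+D_{-+}\big)-\frac{R_0D_{++}+R_1D_{--}}{1-R_0R_1}. \tag{4.4}
$$
Accordingly we split $W=W^{\rm dir}+W^{\rm sh}+W^{\rm ref}$ into a direct wave, a shell term and a reflected wave.

The last two terms of (4.4) vanish at $\rho=0$, and for $\tau>\tau_1$ they are $O(u|w|e^{-c\lambda^{1/2}|w|})$. If $v>1/2$ and $\tau>\tau_1$, the same bound holds for $D$ itself by Lemma 4.2. These ranges contribute $O(hu\,\ell^{-2}\lambda^{-10})$ to $W$, and we discard them. The same applies to the tails $\tau>\tau_1$ of the explicit integrals in Steps 4 and 5, and of Step 2 when $v>1/2$.

**Step 1: the direct wave for $u\le2\lambda^{1/3}$.** We expand $D_{+-}$ about $m$, using $\Theta(r)-\Theta(s)=h^{-1}\int_s^rP$. Write $V=-1/t$, and evaluate all coefficients at $m$. Then
$$
\begin{aligned}
D_{+-}&=e^{iuw}\Big(1+\frac{i\rho^3p_z''}{24h}+\frac{\rho^2p_z'^2}{8p_z^2}+\frac{ih\rho\,p_z'^2}{8p_z^3}\Big)+\mathcal R\\
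&=\Big(1-\frac{V''\rho^2}{24}\partial_z+\frac{h^2V'^2}{12}\partial_z^3\Big)e^{i\rho p_z/h}+\mathcal R,
\end{aligned}
$$
where
$$
|\mathcal R|\lesssim(\lambda|w|)^{-4}\,u|w|\,(1+u|w|)^5e^{-cu\operatorname{Im}w}.
$$
In (4.3), the remainder contributes $O\big(h\ell^{-2}\lambda^{-2}u(1+u)^4\big)$, which is acceptable for (1.6).

Integrating in $w$, we see that $e^{iuw}$ contributes $W_0$. Each $\partial_z$ becomes a derivative of $W_0$ with respect to $E=p^2$ at fixed $\rho$, and
$$
\partial_EW_0=\frac{\sin u}{\pi h},\qquad \partial_E^3W_0=-\frac{u(\cos u+u\sin u)}{4\pi hp^4}.
$$
We obtain the first two terms of $W_1$.

**Step 2: the direct wave for $u\ge1$.** Let $u'=2p^2T_-/h=u(1+O(v^2))$. The functions $h^{-1}\int_s^r(p_z(t)-p(t))\,dt$ and $u'(w-1)$ agree to first order at $\tau=0$. By symmetry about $m$, their relative difference is also $O(v^2)$. Hence
$$
\Theta(r)-\Theta(s)=S_-/h+u'(w-1)+O\big(uv^2|w-1|^2+v^2/u\big).
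$$
The prefactor in $D_{+-}$ is $a_-+O(v^2|w-1|+v^2/u)$. The exact and approximate exponentials are both $O(e^{-cu|w-1|})$. Finally,
$$
\int_0^\infty e^{iu'(w-1)}d\tau=\frac h{T_-}\Big(1+\frac i{u'}\Big).
$$
It follows that
$$
W^{\rm dir}=-\frac{a_-}{\pi T_-}\Big(\cos\frac{S_-}h-\frac1u\sin\frac{S_-}h\Big)+O(h\ell^{-2}). \tag{4.5}
$$

**Step 3: the factor $Q$.** From now on $\tau\le\tau_1$. Put $\sigma=\tau/h$ and $Q_0=-e^{-\pi\sigma/2}$, and fix a small constant $c_1>0$.

If $m\ge c_1$, then $h\sigma^2\lesssim1$, and the expansion of $\nu$ gives $Q=Q_0(1+O(h\sigma^2))$.

If $m<c_1$, then $|Q-Q_0|\lesssim h\sigma^2e^{-c\sigma}$ for $\tau\le1$. This decay dominates the growth of the factors $e^{-i\Theta}$, because $T(r)$ is small. For $1\le\tau\le\tau_1$ we have $|Q|+|Q_0|\lesssim e^{-c\lambda}$, while those factors are $O(e^{C\lambda^{1/2}})$, so this range can be discarded.

In both cases we may replace $Q$ by $Q_0$, at the cost of a factor $h\sigma^2$ in the error.

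**Step 4: the shell term.** With $\Psi=\Theta(r)-\Theta(s)$ we have
$$
D_{+-}+D_{-+}=2ia_-\sin\Psi+O\Big(\frac v\lambda(1+\sigma)e^{|\operatorname{Im}\Psi|}\Big),\qquad \Psi=\frac{S_-}h+i\sigma T_-+O\Big(\frac v\lambda(1+\sigma^2)\Big).
$$
Here $T_-\le\pi/4$ and $|\sin\Psi|\lesssim\min(1,u)(1+\sigma)e^{|\operatorname{Im}\Psi|}$. We use the classical integral
$$
\int_0^\infty\frac{\sinh\sigma T}{e^{\pi\sigma/2}+1}d\sigma=\frac1{\sin2T}-\frac1{2T},
$$
and obtain
$$
W^{\rm sh}=-\frac{2a_-}\pi\Big(\frac1{\sin2T_-}-\frac1{2T_-}\Big)\cos\frac{S_-}h+O\Big(h\min(1,u)+\frac v\lambda\Big). \tag{4.6}
$$
For $u\le2\lambda^{1/3}$, the bracket is $\frac{hu}{6p^2}(1+O(v^2))$ and $S_-/h=u+O(uv^2)$. This produces the third term of $W_1$, within the error allowed in (1.6).

**Step 5: the reflected wave.** Let $\eta=\sigma\ell/p$. The prefactors in $D_{++}$ and $D_{--}$ are respectively $-a_+$ and $a_+$, up to $O(v(1+\eta)/\lambda)$. Moreover
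$$
\Theta(r)+\Theta(s)=\frac{S_+}h-\frac\pi2+i\sigma T_++O\Big(\frac{1+\eta^2}\lambda\Big).
$$
Both $T_+$ and $\frac\pi2-T_+$ are $\gtrsim\ell/p$, so the integrands decay like $e^{-c\eta}$. Euler's integral gives
$$
\int_0^\infty\frac{e^{-\sigma T}+e^{-\sigma(\pi/2-T)}}{1+e^{-\pi\sigma/2}}d\sigma=\frac2{\sin2T}.
$$
Therefore
$$
W^{\rm ref}=-\frac{2a_+}{\pi\sin2T_+}\sin\frac{S_+}h+O(vh\ell^{-2}). \tag{4.7}
$$
For $u\le2\lambda^{1/3}$ we have
$$
a_+=\frac{hu}{4m^2p^3}(1+O(v^2)),\qquad \sin2T_+=(1+O(v^2))\sin4T(m),\qquad \frac{S_+}h=\frac{2S(m)}h+O\Big(\frac{u^2}\lambda\Big).
$$
Thus (4.7) produces $W_2$, and (1.6) is proved.

For $u\ge1$, the sum of (4.5), (4.6) and (4.7) differs from the main term of (1.7) by $O(h\ell^{-2}+T_-/u)=O(h\ell^{-2})$. This proves (1.7).

### 4.3. Proof of (1.8)

If $v\ge1/2$, then $[s,r]$ contains $[m-\ell/2,m+\ell/2]$. For $t>1$ we also have $\operatorname{Im}p_z(t)\ge\sqrt{1-1/t}$. Hence
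$$
A(s,r)\ge c\lambda\operatorname{Im}w+c(r-1)_+h^{-2/3}-C .
$$
Since $s\le1-h^{2/3}$ and $r\ge h^2$, we have
$$
\frac{q(s)}{q(r)}\lesssim1+\sqrt{\frac{r(1-s)}{s|1-r|}},\qquad \frac{q(r)}{q(s)}\lesssim1+\big((r-1)_+h^{-2/3}\big)^{1/2}.
$$
The square root in the first bound is at least $1$ when $r<1$. When $r>1$, powers of $(r-1)h^{-2/3}$ are absorbed by the exponential. Now (1.8) follows from (4.3), Lemma 4.2 and
$$
h^{-1}\int_0^\infty e^{-c\lambda\operatorname{Im}w}d\tau\lesssim p/\ell .
$$

### 4.4. Proof of (1.9)

By (4.2), $\mu$ is decreasing, so $\mu\le\mu(0)\lesssim h^{-6}$. For $t\ge1+h^{2/3}$ and $n\le K$ we have $\varphi_n''/\varphi_n\gtrsim h^{-4/3}$, so $|\varphi_n|$ decays exponentially on the scale $h^{2/3}$. Combining this with (4.2) and (3.6), we get
$$
\mu(t)\lesssim h^{-2}e^{-c(t-1)_+h^{-2/3}}\qquad\text{for }t\ge1-3C_0h^{2/3}.
$$
These bounds settle the second integral in (1.9).

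Next, $\gamma(x,y)^2\le\mu(|x|)\mu(|y|)$ and $\int\gamma(x,y)^2dy=\mu(|x|)$. Splitting at $|x-y|=(\sup_\Omega\mu)^{-1/3}$ gives, for any set $\Omega$,
$$
h^2\iint_{\Omega\times\Omega}\frac{\gamma^2}{|x-y|}\lesssim h^2\big(\sup_\Omega\mu\big)^{1/3}\int_\Omega\mu .
$$
The right side is $O(1)$ for $\Omega=\{|x|\le2C_0h^2\}$ and for $\Omega=\{|x|\ge1-3C_0h^{2/3}\}$. Since $s\le\min(|x|,|y|)$, this covers the pairs with $m\le C_0h^2$ and those with $s\ge1-3C_0h^{2/3}$.

For the remaining pairs with $m\notin\mathcal B$ we have $r-1\ge(1-s)/3\ge C_0h^{2/3}$. The argument of Section 4.3, run at the point $1-C_0h^{2/3}$ instead of $m$, gives
$$
W^2\lesssim h^{-2/3}s^{-1/2}e^{-c(r-1)h^{-2/3}}.
$$
Its integral against $\omega\rho^{-1}dr\,ds$ over these pairs is $O(1)$. $\square$

## Appendix A. Proof of Theorem B

We have $\gamma=(1-\theta)\gamma_{K-1}+\theta\gamma_K$, and $\mathcal E$ is quadratic. Hence
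$$
\mathcal E[\gamma]=(1-\theta)\mathcal E[\gamma_{K-1}]+\theta\mathcal E[\gamma_K]-\theta(1-\theta)\mathcal E[\Pi_K]. \tag{A.1}
$$
The same convex combination of the two values of $N^{2/3}$ differs from $N^{2/3}$ by $O(1)$.

To study $\Pi_K$ we rescale with $h=1/(2K)$, so that $L\varphi_K=-\varphi_K$. The proof of Lemma 4.3(a) applies at $\tau=0$. It gives $\varphi_K=c_KP^{-1/2}\sin\Theta$ on $\mathcal B$, with $P$ and $\Theta$ real. By (B.1) below and the decay noted in Section 4.4,
$$
[\varphi_K](t)\lesssim|c_K|\,e^{-c(t-1)_+h^{-2/3}}.
$$
The normalization and $T(1)=\pi/4$ then give $c_K^2=4/\pi+O(h^{1/3})$.

Let $W_K$ be the term $n=K$ in (1.3). For $m\in\mathcal B$ and $v\le1/2$,
$$
W_K=c_K^2\sin\big(\Theta(r)-\Theta(s)\big)+O(v),
$$
so that
$$
\int_{v\le1/2}\omega W_K^2\frac{d\rho}\rho=m^2\Big(\frac8{\pi^2}\log\lambda+O(1)\Big).
$$
For $v\ge1/2$, the function $W_K^2$ satisfies (1.8) without the factor $p^2/\ell^2$, and this range contributes $O(1)$ in total. The region $m\notin\mathcal B$ is treated as in Section 4.4, since $\Pi_K$ is a projection with $\Pi_K\le\gamma_K$. Therefore
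$$
\mathcal E[\Pi_K]=\frac{16}{3\pi^2}\log K+O(1)=\frac{16}{9\pi^2}\log N+O(1). \tag{A.2}
$$

For the local functional, the integrand's convexity defect is $O\big(\gamma_K(x,x)^{-2/3}\Pi_K(x,x)^2\big)$. In the bulk we have $\Pi_K(x,x)\lesssim p/h^2$ and $\gamma_K(x,x)\simeq p^3/h^3$. With (1.9), this shows that $\mathcal E^{\rm LDA}[\gamma]$ equals the convex combination of its closed-shell values up to $O(1)$.

Theorem B now follows from Theorem A, (A.1) and (A.2), because $3-16\theta(1-\theta)=(1-4\theta)(3-4\theta)$. $\square$

## Appendix B. Proof of Lemma 4.2

Let $t_0=h/q(0)\le h^2$. We claim that every solution of $Lf=zf$ satisfies
$$
[f](t)\lesssim[f](t')\,e^{|A(t,t')|}\qquad(t,t'\ge t_0). \tag{B.1}
$$
Outside the set where $|t-1|+\tau\le h^{2/3}$, we have $q\simeq|p_z|$ and $h|p_z'|\lesssim|p_z|^2$. There $g=p_z^{1/2}f$ solves $g_{\zeta\zeta}+g=\mathsf Vg$, with
$$
\int|\mathsf V||d\zeta|\lesssim h\int\big(t^{-3}|p_z|^{-3}+t^{-4}|p_z|^{-5}\big)dt\lesssim1 .
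$$
As $\operatorname{Im}\zeta$ is monotone, Gronwall's lemma gives (B.1) on each component. On the excluded interval, the equation has bounded coefficients after rescaling by $h^{2/3}$. This proves the claim.

Let $g_0$ be the solution with $g_0(0)=0$ and $g_0'(0)=1$. The Volterra equation on $(0,t_0)$ and (B.1) give
$$
[g_0](s)\lesssim h\,q(0)^{-1/2}e^{A(0,s)} .
$$
Let $g_\infty$ be the solution asymptotic to $e^{i\zeta}$ at infinity. By (B.1),
$$
[g_\infty](r)\lesssim|z|^{1/4}e^{-A(0,r)} .
$$
We have $G=g_0(s)g_\infty(r)/(h^2g_\infty(0))$ and $q(0)\simeq|z|^{1/2}(1+|\nu|)$. It thus remains to show that $|g_\infty(0)|\gtrsim(1+|\nu|)^{-1/2}$.

With $X=-zt$, we have $i\zeta=i\pi\nu-2\nu X+\nu\log4X+\nu+o(1)$ at infinity. In terms of Whittaker's function,
$$
g_\infty=e^{i\pi\nu}\nu^{-\nu}e^{\nu}\,\mathsf W_{\nu,1/2}(4\nu X).
$$
As $\mathsf W_{\nu,1/2}(0)=1/\Gamma(1-\nu)$, the reflection formula gives
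$$
|g_\infty(0)|=\frac1{2\pi}\,|\Gamma(\nu)\nu^{-\nu}e^\nu|\,|1-Q| .
$$
For $\tau\le ch$, the number $Q$ is close to $-1$. For $\tau\ge ch$, we have $\operatorname{Im}\nu\gtrsim\min(1,|\nu|)$. Hence $|1-Q|\gtrsim\min(1,|\nu|)$ in all cases. Stirling's formula for $|\nu|\ge1$, and $|\Gamma(\nu)|\simeq1/|\nu|$ for $|\nu|\le1$, finish the proof. $\square$

## Appendix C. Proof of Lemma 4.3

Two solutions $\psi_\pm$ whose ratio is $e^{2i\Theta}$ have the form $P^{-1/2}e^{\pm i\Theta}$ up to a common constant factor. The function $P=h\Theta'$ then solves Kummer's equation
$$
P^2=p_z^2+h^2P^{1/2}(P^{-1/2})''. \tag{C.1}
$$

**Case (a).** In the variable $X=-zt$, the equation is $f_{XX}+4\nu^2(1/X-1)f=0$, with $\operatorname{Re}\nu>0$. Moreover $\zeta=2\nu\phi$, where $\phi=\int_0^X\sqrt{1/\xi-1}\,d\xi$.

By the Schwarz–Christoffel formula, $\phi$ maps the upper half-plane onto
$$
\Omega_+=\{\operatorname{Re}\phi>0,\ \operatorname{Im}\phi>0\}\cup\{\operatorname{Re}\phi>\pi/2\},
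$$
and the lower half-plane onto the conjugate domain $\Omega_-$. The two sheets are glued along $(0,\pi/2)$ and together contain the strip $0<\operatorname{Re}\phi<\pi/2$. The function $g=(\phi')^{1/2}f$ solves
$$
g_{\phi\phi}+4\nu^2g=Ug,\qquad |U|\lesssim|\phi|^{-2}+|\phi-\pi/2|^{-2}.
$$
We solve the Volterra equation along the half-lines $\phi\pm i\mathbb R_+$, as in [15, Chapter 6]. This gives solutions, holomorphic on the strip and on $\Omega_\pm$ respectively,
$$
\psi_\pm=(\phi')^{-1/2}e^{\pm i(2\nu\phi-\pi/4)}\Big(1+O\Big(\frac1{|\nu|d}\Big)\Big),
$$
where $d$ is the distance from the half-line to $\{0,\pi/2\}$. They do not depend on $m$.

For $t\in J$ and $\tau\le\tau_1$, the point $\phi$ lies in the strip and $|\nu|d\gtrsim\lambda$, with the loss allowed in the statement. The same holds on a complex disc around $t$ of radius a small multiple of $\min(t,1-t)$. Thus $\Theta=\zeta-\pi/4+O(1/\lambda)$. Cauchy's inequalities give $P=p_z(1+O(1/\lambda))$, together with the corresponding derivative bounds. Two iterations of (C.1) then give the stated expansion of $P$.

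We now identify $f_0$. On the negative axis, $\psi_+$ taken from above and $\psi_-$ taken from below are both asymptotic to $|\phi'|^{-1/2}e^{-2\nu|\phi|}$, so they coincide. The Frobenius exponents at $X=0$ are $0$ and $1$. Hence a turn around the origin changes any solution by a multiple of $f_0$. It follows that $f_0\propto\psi_--\psi_+$.

We finally identify $f_\infty$. Normalize it by $f_\infty\sim|\phi'|^{-1/2}\exp(-2\nu\int_1^X|\phi'|)$ as $X\to+\infty$. The Volterra equation on vertical lines shows that, on $\Omega_\pm$ and as $\operatorname{Re}\phi\to+\infty$,
$$
f_\infty\sim(\phi')^{-1/2}e^{\mp i(2\nu\phi-\pi\nu+\pi/4)} .
$$
The Wronskians $f_\infty\psi_\pm'-f_\infty'\psi_\pm$ therefore equal $4\nu e^{\pm i\pi\nu}$. Consequently $f_\infty\propto\psi_+-Q\psi_-$.

**Case (b).** On $J'=\{|t-m|\le3\ell/4\}$ we have $|p_z|\simeq p|w|$ and $\partial_t^kp_z=O(p|w|\ell^{-k})$, and $\operatorname{Im}\zeta$ is increasing. The Liouville–Green theory [15, Chapter 10] provides solutions $\psi_\pm$ on $J'$ which agree with the formal series to any prescribed order in $1/(\lambda|w|)$, together with any fixed number of derivatives. By (C.1), this gives the expansion of $P$.

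The Wronskian of $f_0$ and $f_\infty$ is $h^{-2}$, so $[f_0][f_\infty]\ge h^{-1}$ at every point. Together with Lemma 4.2, this shows that $[f_\infty]e^{\operatorname{Im}\zeta}$ and $[f_0]e^{-\operatorname{Im}\zeta}$ are each constant on $J'$ up to bounded factors. Evaluating the first at the right end of $J'$, and the second at the left end, we obtain for $t\in J$
$$
|R_1e^{-2i\Theta(t)}|\lesssim e^{-2A(t,\,m+3\ell/4)},\qquad |R_0e^{2i\Theta(t)}|\lesssim e^{-2A(m-3\ell/4,\,t)}.
$$
For $\tau>\tau_1$, both values of $A$ are $\gtrsim\lambda\operatorname{Im}w\gtrsim\lambda^{1/2}|w|$. $\square$

## References

[1] N. Argaman, J. Redd, A. C. Cancio and K. Burke, *Leading correction to the local density approximation for exchange in large-Z atoms*, Phys. Rev. Lett. 129 (2022), 153001.

[2] V. Bach, *Accuracy of mean field approximations for atoms and molecules*, Comm. Math. Phys. 155 (1993).

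[3] T. Carvalho Corso and G. Friesecke, *Next-order correction to the Dirac exchange energy of the free electron gas in the thermodynamic limit and generalized gradient approximations*, J. Math. Phys. 65 (2024).

[4] P. A. M. Dirac, *Note on exchange phenomena in the Thomas atom*, Proc. Cambridge Philos. Soc. 26 (1930).

[5] C. Fefferman and L. Seco, *On the Dirac and Schwinger corrections to the ground-state energy of an atom*, Adv. Math. 107 (1994).

[6] G. M. Graf and J. P. Solovej, *A correlation estimate with applications to quantum systems with Coulomb interactions*, Rev. Math. Phys. 6 (1994).

[7] O. J. Heilmann and E. H. Lieb, *Electron density near the nucleus of a large atom*, Phys. Rev. A 52 (1995).

[8] L. Hostler and R. H. Pratt, *Coulomb Green's function in closed form*, Phys. Rev. Lett. 10 (1963).

[9] R. Imekraz and M. Latocca, *Almost sure uniform convergence of random Hermite series*, arXiv:2506.03858.

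[10] V. Kanellopoulos, M. Kleber and T. Kramer, *Use of Lambert's theorem for the n-dimensional Coulomb problem*, arXiv:0906.1338.

[11] D. A. Kirzhnits, *Quantum corrections to the Thomas–Fermi equation*, Soviet Phys. JETP 5 (1957).

[12] H. Kunz and R. Rueedi, *Atoms and quantum dots with a large number of electrons: the ground-state energy*, Phys. Rev. A 81 (2010).

[13] P. Kustaanheimo and E. Stiefel, *Perturbation theory of Kepler motion based on spinor regularization*, J. Reine Angew. Math. 218 (1965).

[14] P. Le Doussal, N. R. Smith and N. Argaman, *Exact first-order effect of interactions on the ground-state energy of harmonically-confined fermions*, SciPost Phys. 17 (2024).

[15] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[16] J. Redd, A. C. Cancio, N. Argaman and K. Burke, *Investigations of the exchange energy of neutral atoms in the large-Z limit*, J. Chem. Phys. 160 (2024).
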